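# A short proof of the classification of nonorientable regular embeddings of $K_{n,n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwak and Kwon classified the regular embeddings of the complete bipartite graphs $K_{n,n}$ in nonorientable surfaces. We give a short, elementary proof of their theorem. The main step shows that the half-turns about the two ends of an edge do not commute. This forces $n=2m$ with $m$ odd, and forces the automorphism group to be $\mathbb Z_m^2\rtimes D_{16}$. One $2\times2$ matrix identity then matches the embeddings with the square roots of $2$ modulo $m$.

## 1. Introduction

A *map* is a 2-cell embedding of a connected graph in a closed surface. The map, or the embedding, is *regular* if its automorphism group acts regularly on its flags.

**Theorem 1** (Kwak and Kwon [6]). *If $n\equiv0,1$ or $3\pmod 4$, then $K_{n,n}$ has no nonorientable regular embedding. If $n=2p_1^{\alpha_1}\cdots p_k^{\alpha_k}$, with distinct odd primes $p_i$ and all $\alpha_i\ge1$, then the number of nonorientable regular embeddings of $K_{n,n}$ up to isomorphism is $2^k$ if every $p_i\equiv\pm1\pmod 8$, and is $0$ otherwise.*

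### Previous work

The only earlier proof I know is the original one [6]. It encodes an embedding by a permutation of $\mathbb Z_n$ satisfying a system of functional equations, and exhibits a family of solutions. It excludes all other solutions by analysing their cycles, reducing them modulo divisors of $n$, and showing case by case that the known solutions do not lift. This takes twenty numbered statements in §§3–5 of the arXiv version, whose numbering I follow.

The orientably regular embeddings of $K_{n,n}$ were classified by Jones [3], using products of two cyclic groups. The groups arising here are products of two dihedral groups. There are general classification results for such products and for closely related ones [2, 8], but they are long, and [8] relies in part on computer calculation. None of these results, and no lemma of [6], is used below.

### What is new

The contribution of this paper is a simpler proof. It gives Theorem 1 in the following explicit form. Write $D_{16}=\langle u,s\mid u^2=s^2=(us)^8=1\rangle$ for the dihedral group of order $16$.

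**Theorem 2.** *If $K_{n,n}$ has a nonorientable regular embedding, then $n=2m$ with $m$ odd. For $n$ of this form, the isomorphism classes of such embeddings correspond bijectively to the solutions of $x^2=2$ in $\mathbb Z_m$. The embedding corresponding to $x$ has automorphism group $\mathbb Z_m^2\rtimes D_{16}$, where*
$$u\mapsto\begin{pmatrix}1&x\\0&-1\end{pmatrix},\qquad s\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

Theorem 1 follows at once. The number $2$ is a square modulo an odd prime $p$ exactly when $p\equiv\pm1\pmod 8$, and it then has exactly two square roots modulo each power of $p$. The Chinese remainder theorem gives the count. For $n=2$ we have $k=0$, and the equation has one solution in the zero ring $\mathbb Z_1$.

The new idea is to carry a single commutator relation through an induction (Proposition 6), instead of the whole list of embeddings. A count of conjugates then replaces the cycle analysis of [6, Lemma 4.1]. The sign of one permutation replaces the lifting analysis of [6, Lemma 5.3]. Apart from the standard description of regular maps by groups, the proof of Theorem 2 needs nothing beyond Sylow's theorems.

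Two ideas are borrowed. The group factorisation in Section 2 is the nonorientable analogue of the isobicyclic triples of Jones, Nedela and Škoviera [5]; see also [3, §2]. The idea of examining a short orbit of a vertex rotation, and passing to a smaller complete bipartite graph when possible, appears in permutation form in [6, §4].

**Notation.** All groups are finite. We write $[g,h]=ghg^{-1}h^{-1}$, $H'$ for the commutator subgroup of $H$, and $C_H(g)$ for the centraliser of $g$ in $H$.

## 2. From maps to groups

We use the standard description of regular maps; see [1, 7] or the summary in [4, §1]. Regular maps correspond to groups $G$ with a generating triple of involutions $(\ell,r,t)$ such that $\langle\ell,t\rangle$ is a Klein four-group, as follows.

- The flags are the elements of $G$, and $G$ is the automorphism group, acting by left multiplication.
- The vertices, edges and faces are the left cosets of $\langle r,t\rangle$, $\langle \ell,t\rangle$ and $\langle r,\ell\rangle$. The edge $g\langle\ell,t\rangle$ joins $g\langle r,t\rangle$ to $g\ell\langle r,t\rangle$.
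- The valency is the order of $rt$, and the face length is the order of $r\ell$.
- Two maps are isomorphic if and only if a group isomorphism carries one triple to the other.
- The map is nonorientable if and only if $G=\langle rt,t\ell\rangle$.

The action on vertices need not be faithful, so $n=1$ and $n=2$ require no separate treatment. We work with the vertex rotation $a=rt$, the half-turn $s=t\ell$ about the midpoint of an edge, and the reflection $t$ in that edge.

**Definition.** An *$n$-system* is a group $G$ with distinguished elements $a,s,t$ such that, writing $b=sas$ and $H=\langle a,b\rangle$:

- **(S1)** $a^n=s^2=t^2=1$, $\ st=ts$, and $tat=a^{-1}$;
- **(S2)** $G$ is the disjoint union of $H$ and $Hs$;
- **(S3)** the $2n^2$ products $a^ib^jt^\varepsilon$, with $i,j\in\mathbb Z_n$ and $\varepsilon\in\{0,1\}$, are distinct and are exactly the elements of $H$.

An isomorphism of $n$-systems is a group isomorphism preserving $a,s,t$.

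In an $n$-system, $a$ and $b$ have order $n$, and $t$ is an involution in $H$ that inverts both. The subgroup
$$A=\langle a,t\rangle$$
is dihedral of order $2n$. By (S3), its left cosets in $H$ are the $n$ distinct cosets $b^jA$, $j\in\mathbb Z_n$.

**Lemma 3.** *The substitution $a=rt$, $s=t\ell$ gives a bijection between the isomorphism classes of nonorientable regular embeddings of $K_{n,n}$ and those of $n$-systems.*

*Proof.* Take such an embedding. Then $|G|=4n^2$ and (S1) holds. The stabilisers of the two ends of the edge $\langle s,t\rangle$ are $A$ and $B=sAs=\langle b,t\rangle$, both of order $2n$. As the graph is simple, an element fixing both ends fixes the edge, so it lies in $\{1,t,s,st\}$. Since $s$ and $st$ swap the ends, $A\cap B=\langle t\rangle$.

Thus the set $AB=\{a^ib^jt^\varepsilon\}$ has $2n^2$ elements. It is therefore the whole of the index-two subgroup $G_0$ that preserves each part of $K_{n,n}$. Nonorientability gives $G=\langle a,s\rangle=H\cup Hs$. As $H\le G_0$, we get $H=G_0$. This proves (S2) and (S3).

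Conversely, take an $n$-system. The involutions $\ell=ts$, $r=at$ and $t$ define a regular map, which is nonorientable because $G=\langle a,s\rangle$. It has $n^2$ edges. Its vertices are the $n$ cosets of $A$ inside $H$ and the $n$ cosets outside $H$. The vertex $A$ is adjacent to $a^jsA=sb^jA$ for all $j$, that is, to every vertex of the second kind. Translating by $H$ shows the same for every vertex of the first kind. This accounts for all $n^2$ edges, so the graph is $K_{n,n}$. ∎

We also need two textbook facts. Their proofs are included for completeness.

**Lemma 4.**

(a) *If a group $F$ has a cyclic Sylow $2$-subgroup, then its elements of odd order form a subgroup.*

(b) *If an involution $t$ normalises a subgroup $N$ and commutes with no nonidentity element of $N$, then $t$ inverts every element of $N$, and $N$ is abelian.*

*Proof.* (a) We may assume that $|F|$ is even. Left multiplication by a generator of a Sylow $2$-subgroup permutes $F$ in an odd number of cycles of even length, so it is an odd permutation. The elements acting as even permutations thus form a subgroup of index two. This subgroup contains all elements of odd order, and we apply induction to it.

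(b) The map $g\mapsto(gtg^{-1})t$ from $N$ to $N$ is injective by hypothesis, hence surjective. So each element of $N$ has the form $t_1t$ with $t_1$ an involution, and is therefore inverted by $t$. Since inversion is an automorphism of $N$, the group $N$ is abelian. ∎

## 3. The two half-turns do not commute

**Lemma 5.** *In any $n$-system, $n$ is even. Put $m=n/2$, $u=a^m$ and $v=b^m$. Then:*

(a) *$C_H(t)$ has order $8$, and $[u,v]\in\{1,t\}$;*

(b) *$a^2,b^2\in H'$;*

(c) *if $t\in H'$, then $m$ is odd;*

(d) *if $m$ is odd, then $u,v\notin H'$.*

*Proof.* Suppose $n$ is odd. Since $|H|=2n^2$, Lemma 4(a) shows that the elements of odd order in $H$ form a subgroup. It contains $a$ and $b$ but not $t$, contrary to $t\in H=\langle a,b\rangle$. So $n$ is even.

(a) Conjugation by $t$ sends $a^ib^jt^\varepsilon$ to $a^{-i}b^{-j}t^\varepsilon$. By (S3), this element is fixed exactly when $i,j\in\{0,m\}$. So $C_H(t)$ has order $8$ and contains $u$ and $v$. Its quotient by $\langle t\rangle$ has order $4$ and is therefore abelian.

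(b) We have $a^2=[a,t]$ and $b^2=[b,t]$.

(c), (d) In the action of $H$ on the $n$ cosets $b^jA$, every element of $H'$ is an even permutation. The element $t$ acts as $j\mapsto-j$, a product of $m-1$ transpositions. This gives (c). The element $v$ acts as $j\mapsto j+m$, a product of $m$ transpositions. So $v\notin H'$ when $m$ is odd. Then also $u=svs\notin H'$, because $H'$ is normal in $G$. ∎

The involutions $u$ and $v$ are the half-turns about the two ends of an edge. The next proposition is the main step.

**Proposition 6.** *In any $n$-system, $[u,v]=t$, and $m$ is odd.*

*Proof.* By Lemma 5(a) and (c), it suffices to show that $u$ and $v$ do not commute. We use strong induction on $n$. Put $c=bab^{-1}$ and $J=\langle a\rangle\cap\langle c\rangle$.

*Case 1: $J=1$.* The group $\langle c\rangle$ has order $n$. It acts on the $n$ cosets of $A$ in $H$ and fixes the coset $bA\neq A$. So the orbit of the coset $A$ has fewer than $n$ points, and its stabiliser $\langle c\rangle\cap A$ is nontrivial. This stabiliser meets $\langle a\rangle$ trivially, and $|A:\langle a\rangle|=2$. It therefore has order two, and
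$$bub^{-1}=c^m=a^it\qquad\text{for some } i.$$

Conjugating $a^it$ by the powers of $a$ gives the $m$ distinct elements $a^{i+2j}t$. None of them is $u$, so $u$ has more than $m$ conjugates in $H$. But $C_H(u)$ contains $A$, which has index $2m$ in $H$. Hence $C_H(u)=A$. Since $v\notin A$, the elements $u$ and $v$ do not commute.

*Case 2: $J\ne1$.* Write $J=\langle a^d\rangle$, where $d$ divides $n$ and $d<n$. A cyclic group has at most one subgroup of each order, so $J=\langle c^d\rangle=bJb^{-1}$. Thus $J$ is normal in $H=\langle a,b\rangle$, and so is $sJs=\langle b^d\rangle$. Their product
$$M=\langle a^d\rangle\langle b^d\rangle$$
is normal in $G$. By (S3), it has order $(n/d)^2$ and does not contain $t$.

The quotient $G/M$ is a $d$-system. Indeed, (S1) and (S2) are immediate. Condition (S3) holds because $H/M$ has order $2d^2$ and is covered by the images of the $2d^2$ products $a^ib^jt^\varepsilon$ with $0\le i,j<d$. By Lemma 5 and induction, $d$ is even and
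$$[a^{d/2},b^{d/2}]\in tM.\tag{1}$$

As $d$ is even, Lemma 5(b) gives $M\le H'$. So (1) shows that $t\in H'$, and $m$ is odd by Lemma 5(c). Hence $m=(d/2)(n/d)$ is an odd multiple of $d/2$, that is, $m\equiv d/2\pmod d$. Now (1) says that $[u,v]\in tM$. Since $t\notin M$, we conclude that $[u,v]\ne1$. ∎

## 4. The automorphism group

**Proposition 7.** *In any $n$-system, $G=N\rtimes\langle u,s\rangle$, where*
$$N=\langle a^2\rangle\times\langle b^2\rangle\cong\mathbb Z_m^2\qquad\text{and}\qquad\langle u,s\rangle\cong D_{16}.$$
*Moreover, $t=(us)^4$, and $t$ inverts every element of $N$.*

*Proof.* We have $(us)^2=uv$, and $(uv)^2=t$ by Proposition 6. So $\langle u,s\rangle$ is dihedral of order $16$, and $C=\langle u,v\rangle$ is dihedral of order $8$. By Lemma 5(a), $C=C_H(t)$.

As $|H|=8m^2$ with $m$ odd, $C$ is a Sylow $2$-subgroup of $H$. Hence $C\cap H'$ is a Sylow $2$-subgroup of the normal subgroup $H'$. Each element of $C$ outside $\langle uv\rangle$ is conjugate to $u$ or $v$, so it lies outside $H'$ by Lemma 5(d). Thus $C\cap H'\le\langle uv\rangle$ is cyclic.

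By Lemma 4(a), the elements of odd order in $H'$ form a subgroup $N$. It is normal in $G$ because $H'$ is. Its order is odd and so divides $m^2$. By Lemma 5(b), it contains $a^2$ and $b^2$, and hence the $m^2$ distinct products $a^{2i}b^{2j}$. So $N$ consists of exactly these products. Comparing orders gives $G=N\rtimes\langle u,s\rangle$.

Finally, $N\cap C_H(t)=N\cap C=1$. By Lemma 4(b), $t$ inverts every element of $N$, and $N$ is abelian. ∎

## 5. Proof of Theorem 2

By Lemma 3 and Proposition 6, it remains to classify the $n$-systems with $n=2m$ and $m$ odd. For $x,y\in\mathbb Z_m$, put
$$S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad U=\begin{pmatrix}1&x\\0&y\end{pmatrix},\qquad V=SUS=\begin{pmatrix}y&0\\x&1\end{pmatrix}.$$
Multiplying out gives
$$UV+VU=\begin{pmatrix}x^2+2y&x(y+1)\\x(y+1)&x^2+2y\end{pmatrix}.\tag{2}$$

**Each system gives a square root of $2$.** Put $e=au=a^{m+1}$ and $f=ses$. Since $m+1$ is even and $e^2=a^2$, these elements generate $\langle a^2\rangle$ and $\langle b^2\rangle$ respectively. Identify $e^if^j\in N$ with the column vector $(i,j)^{\mathsf T}\in\mathbb Z_m^2$.

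Under conjugation, $s$ acts on $N$ as $S$, and $t$ acts as $-I$. The element $u$ fixes $e$, so it acts as $U$ for unique $x,y\in\mathbb Z_m$, and then $v$ acts as $V$. Proposition 6 gives $uv=tvu$, so the matrix (2) is zero. Both $2$ and $y=\det U$ are units in $\mathbb Z_m$, so $x^2=-2y$ shows that $x$ is a unit. Then $x(y+1)=0$ gives
$$y=-1\qquad\text{and hence}\qquad x^2=2.$$

**The root is a complete invariant.** We defined $x$ in terms of $a$ and $s$, so isomorphic systems have the same $x$. Conversely, $x$ determines the action of $\langle u,s\rangle\cong D_{16}$ on $N=\mathbb Z_m^2$. By Proposition 7, it therefore determines $G$ together with the elements $a=eu$, $s$ and $t=(us)^4$.

**Every root occurs.** Let $x^2=2$ in $\mathbb Z_m$, and take $y=-1$. Then $U^2=S^2=I$, and (2) gives $UV=-VU$. So $(US)^4=(UV)^2=-I$, and $u\mapsto U$, $s\mapsto S$ defines an action of $D_{16}$ on $\mathbb Z_m^2$. Let $e,f$ be the standard basis, written multiplicatively, and put
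$$G=\mathbb Z_m^2\rtimes D_{16},\qquad a=eu,\qquad t=(us)^4,\qquad v=sus.$$

The elements $e$ and $u$ commute and have coprime orders $m$ and $2$, so $\langle a\rangle=\langle e\rangle\times\langle u\rangle$ has order $n$. The involution $t$ is central in $D_{16}$ and inverts $e$. This gives (S1).

Next, $b=sas=fv$, so
$$H=\langle e,u,f,v\rangle=\mathbb Z_m^2\rtimes\langle u,v\rangle.$$
This subgroup has order $2n^2$ and index two, and it contains $t=(uv)^2$ but not $s$. This gives (S2).

Finally, the subgroups $\langle a,t\rangle=\langle e\rangle\rtimes\langle u,t\rangle$ and $\langle b,t\rangle=\langle f\rangle\rtimes\langle v,t\rangle$ of $H$ have order $2n$ and intersect in $\langle t\rangle$. Their product $\{a^ib^jt^\varepsilon\}$ thus has $2n^2$ elements and equals $H$. This gives (S3).

We have built an $n$-system. In it $a^m=u$ and $a^{m+1}=e$, so its invariant is the given $x$. This completes the proof of Theorem 2, and hence of Theorem 1. ∎

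**Remark.** The face length and genus recorded in [6] also follow directly. We have $r\ell=as=e\cdot us$, so $(r\ell)^4\in Nt$. Every element of $Nt$ is an involution, because $t$ inverts $N$. Hence $r\ell$ has order $8$, and the map has $n^2/4$ octagonal faces. By Euler's formula, its surface has $(3n^2-8n+8)/4$ crosscaps.
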